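\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{thm}
\def\Ker{\operatorname{\mathsf{Ker}}}
\def\Ext{\operatorname{\mathsf{Ext}}}
\def\Hom{\operatorname{\mathsf{Hom}}}
\def\pd{\operatorname{\mathsf{pd}}}
\def\syz{\mathsf{\Omega}}
\def\tr{\mathsf{Tr}}
\def\li{\mathbb{L}}
\def\x{\mathsf{X}}
\def\link{\mathsf{L}}
\def\D{\mathsf{D}}
\def\m{\mathfrak{m}}
\def\scong{\cong_{\rm st}}

\begin{document}
\title{Perfect linkage and duality of syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Iima and Takahashi on perfect linkage.
The starting point is that two Cohen--Macaulay modules of codimension one over a Gorenstein local ring are directly perfectly linked precisely when their first syzygies are dual to each other up to free summands.
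We also show that syzygies detect double perfect linkage in every codimension, which answers a question of Iima and Takahashi for Gorenstein rings.
\end{abstract}
\maketitle

\section{Introduction}

Since the work of Peskine and Szpiro \cite{PS}, linkage of ideals has been studied through free resolutions and their duals.
In codimension two this leads to Rao's correspondence between even linkage classes and stable equivalence classes of modules \cite{R}; see also Herzog and K\"uhl \cite{HK}, Nollet \cite{No} and Somasundaram \cite{So}.
Linkage has been carried over to modules by Yoshino and Isogawa \cite{YI}, Martsinkovsky and Strooker \cite{MS} and Nagel \cite{N}.
Iima and Takahashi \cite{IT} developed a version in which the linking objects are arbitrary perfect modules, and Dehghani-Zadeh, Dibaei and Sadeghi \cite{DDS} later gave a common framework for these notions.

We recall the setting of \cite{IT}.
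Let $R$ be a Gorenstein local ring and $M$ a Cohen--Macaulay (CM) module of codimension $r$.
A {\em perfect morphism} of $M$ is a surjection $f:P\to M$ from a perfect module of codimension $r$, that is, from a CM module of codimension $r$ and finite projective dimension.
Its {\em perfect link} is $\li_fM=\Ext_R^r(\Ker f,R)$.
We write $M\sim N$, and call $M$ {\em directly perfectly linked} to $N$, if $N\cong\li_fM$ for some $f$.
If there is a chain $M=M_0\sim\cdots\sim M_n=N$, then $M$ is {\em perfectly linked} to $N$; it is {\em doubly} or {\em triply} so if one can take $n=2$ or $n=3$.

Write $(-)^*$ for the $R$-dual, $\syz$ for the syzygy, $\tr$ for the transpose and $\scong$ for isomorphism up to free summands.
Let $\x M$ be the maximal Cohen--Macaulay (MCM) approximation of $M$, and let $\link X=(\syz X)^*$ be the Yoshino--Isogawa link of a MCM module $X$.
The purpose of this paper is to simplify the proofs of the three main theorems of \cite{IT}, which we state with their original numbers.

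\begin{thm}[Iima--Takahashi]\label{1}
For a perfect morphism $f$ of a CM module $M$ of codimension $r$, the map $\syz^rf$ is, up to free summands, a perfect morphism of $\syz^rM$.
The module $\li_{\syz^rf}(\syz^rM)$ is MCM and fits into an exact sequence
$$
0\to Z\to\li_{\syz^rf}(\syz^rM)\to\li_fM\to0
$$
with $\pd Z=r-1$ (except that $Z=0$ in the trivial cases $r=0$ and $\Ker f=0$).
Moreover,
$$
\x\,\li_fM\scong\li_{\syz^rf}(\syz^rM)\scong\link\,\syz^rM,\qquad
\syz^r\li_fM\scong\syz^{r+1}\tr\syz^rM.
$$
\end{thm}

\begin{thm}[Iima--Takahashi]\label{2}
The following hold for CM modules $M,N$ of codimension $r$.
\begin{enumerate}[\rm(1)]
\item
For all perfect morphisms $f$ of $M$ and $g$ of $N$ one has
$$
\li_fM\cong\li_gN\iff\Ker f\cong\Ker g\implies\syz^rM\scong\syz^rN\iff\syz^r\li_fM\scong\syz^r\li_gN.
$$
\item
If $r\le1$ and $\syz^rM\scong\syz^rN$, then $M$ and $N$ have perfect morphisms with isomorphic kernels.
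\end{enumerate}
\end{thm}

\begin{thm}[Iima--Takahashi]\label{3}
In codimension one, a CM module $M$ is doubly perfectly linked to a CM module $N$ exactly when $\syz M\scong\syz N$, and triply perfectly linked to $N$ exactly when $(\syz M)^*\scong\syz N$.
Any two perfectly linked modules of codimension one are related in one of these two ways.
\end{thm}

In \cite{IT}, Theorem \ref{3} rests on Theorems \ref{1} and \ref{2}.
Their proofs use the Auslander--Bridger description \cite{ABr} of MCM approximations by cosyzygies, a duality of the stable category, and a construction of double links from an auxiliary torsion module and two pushouts.
We bypass all of this by characterizing a single link.

\begin{thm}\label{4}
For CM modules $M,N$ of codimension one, $M\sim N$ if and only if $(\syz M)^*\scong\syz N$.
\end{thm}

Each direction is proved by dualizing one short exact sequence.
Theorems \ref{3} and \ref{2}(2) then follow from $X^{**}\cong X$, and one sees in addition that every triple link in codimension one is a direct link.
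The exact sequence in Theorem \ref{1} comes from dualizing a free resolution, just as in \cite[Theorem 3.3]{IT}, and we claim no novelty for that step.
We read off the rest of Theorems \ref{1} and \ref{2} from it without cosyzygies or stable categories.

The ``only if'' half of Theorem \ref{4} is a case of Theorem \ref{1}, and is a form of Ferrand's mapping cone construction \cite[Proposition 2.6]{PS}; compare \cite[\S3]{P}.
The closest precedent for the ``if'' half is \cite[Proposition 4.6(1)]{IT}, whose proof forms the same quotient as ours, as a pushout, over rings with only one nonfree indecomposable MCM module.

Iima and Takahashi ask in \cite[Question 3.8]{IT} whether the bound $r\le1$ can be dropped.
The construction behind Theorem \ref{4} extends to give an affirmative answer over Gorenstein rings, which to our knowledge is new.
(The question is posed over CM rings, and we do not treat the non-Gorenstein case.)

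\begin{thm}\label{5}
Theorem \ref{2}(2) holds for every $r\ge0$.
\end{thm}

The paper is arranged as follows.
Section 2 treats codimension one and proves Theorems \ref{4}, \ref{3} and \ref{2}(2).
Section 3 proves Theorems \ref{1} and \ref{2}(1).
Section 4, on which the preceding proofs do not depend, contains Theorem \ref{5} and the extension of Theorem \ref{3} to all codimensions.
No result of \cite{IT} is used.

\begin{conv}
Modules are finitely generated.
Unless stated otherwise, $(R,\m,k)$ is a commutative Gorenstein local ring.
Syzygies and transposes are taken in minimal free resolutions.
As in \cite{IT}, the zero module counts as CM and perfect of every codimension.
\end{conv}

\section{Perfect links in codimension one}

In this section we list the textbook facts that we use, prove the criterion for a direct link, and derive from it the description of longer chains.

\begin{rem}\label{std}
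Let $R$ be a CM local ring with canonical module $\omega$; if $R$ is Gorenstein we take $\omega=R$.
For a CM module $C$ of codimension $r$ put $C^\dag=\Ext^r_R(C,\omega)$.
In this generality the perfect link is defined by $\li_fM=(\Ker f)^\dag$.
\begin{enumerate}[\rm(1)]
\item
One has $\Ext_R^i(C,\omega)=0$ for $i\ne r$, the module $C^\dag$ is CM of codimension $r$, and $C^{\dag\dag}\cong C$ \cite[Theorem 3.3.10]{BH}.
Thus over a Gorenstein ring a MCM module $X$ is reflexive, has a MCM dual, and satisfies $\Ext_R^i(X,R)=0$ for $i>0$.
\item
By the depth lemma, $\syz^rC$ is MCM, and extensions and kernels of surjections of CM modules of codimension $r$ are again CM of codimension $r$.
By the Auslander--Buchsbaum formula, $\pd C\le r$ if $C$ is perfect.
\item
Some $R$-sequence $x_1,\dots,x_r$ annihilates $C$, and any surjection $(R/(x_1,\dots,x_r))^{\oplus m}\to C$ is a perfect morphism.
So $C$ has a perfect link.
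\item
By Schanuel's lemma, the $n$th syzygy of a module in any free resolution is stably isomorphic to the minimal one.
\end{enumerate}
\end{rem}

\begin{proof}[Proof of Theorem \ref{4}]
Suppose that $N\cong K^\dag$, where $K$ is the kernel of a perfect morphism $P\to M$.
Write $P=F/G$ with $F,G$ free, and $K=X/G$ with $G\subseteq X\subseteq F$.
Then $M\cong F/X$, so $X\scong\syz M$ is MCM.
Since $K^*=0=\Ext_R^1(X,R)$, the dual of $0\to G\to X\to K\to0$ is an exact sequence
$$
0\to X^*\to G^*\to N\to0.
$$
Hence $\syz N\scong X^*\scong(\syz M)^*$.

Conversely, suppose that $(\syz M)^*\scong\syz N$, or equivalently $\syz M\scong(\syz N)^*$.
Write $M=F/X$ and $N=H/Y$ with $F,H$ free.
After adding free summands to the pairs $X\subseteq F$ and $Y\subseteq H$, we may identify $X$ with $Y^*$.
The dual of $0\to Y\to H\to N\to0$ is an exact sequence $0\to H^*\to X\to N^\dag\to0$.
Thus $H^*\subseteq X\subseteq F$, which gives an exact sequence
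$$
0\to N^\dag\to F/H^*\xrightarrow{f}M\to0.
$$
The middle term has finite projective dimension, and it is CM of codimension one because the outer terms are.
So $f$ is a perfect morphism, and $\li_fM\cong N^{\dag\dag}\cong N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{3}]
By Theorem \ref{4} and reflexivity, a chain of $n$ links from $M$ to $N$ gives $\syz N\scong\syz M$ if $n$ is even, and $\syz N\scong(\syz M)^*$ if $n$ is odd.
For the converse, take any perfect link $L$ of $M$, so that $(\syz L)^*\scong\syz M$.
By Theorem \ref{4} again, the first condition gives $M\sim L\sim N$, and the second gives $M\sim L\sim M\sim N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{2}(2)]
If $r=0$, the minimal free covers of $M$ and $N$ are perfect morphisms, and their kernels are isomorphic since $\syz$ ignores free summands.
If $r=1$, take any perfect morphism $f$ of $M$.
As $\syz\li_fM\scong(\syz M)^*\scong(\syz N)^*$, Theorem \ref{4} provides a perfect morphism $g$ of $N$ with $\li_gN\cong\li_fM$.
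Applying $(-)^\dag$ gives $\Ker g\cong\Ker f$.
\end{proof}

\section{Syzygies and MCM approximations of perfect links}

In this section the codimension $r$ is arbitrary.
In Lemma \ref{dual} and Theorem \ref{app} we only assume that $R$ is a CM local ring with canonical module $\omega$, which is the generality of \cite[Theorem 3.3]{IT}, and we put $(-)^\vee=\Hom_R(-,\omega)$.

Recall from \cite{ABu} that a {\em MCM approximation} of $C$ is a surjection $\x C\to C$ from a MCM module whose kernel has finite injective dimension.
The module $\x C$ is well defined up to direct summands isomorphic to $\omega$.

\begin{lem}\label{dual}
Let $C$ be a CM module of codimension $r$ with minimal free resolution $F$.
There is an exact sequence
\begin{equation}\label{seq}
0\to F_0^\vee\to\cdots\to F_{r-1}^\vee\to(\syz^rC)^\vee\to C^\dag\to0.
\end{equation}
If $R$ is Gorenstein, then $\syz^r(C^\dag)\scong\syz^r((\syz^rC)^*)$.
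\end{lem}

\begin{proof}
The complex $F^\vee$ is exact in degrees less than $r$.
In degree $r$ its cocycles are $(\syz^rC)^\vee$ and its cohomology is $C^\dag$.
This gives \eqref{seq}.
If $R$ is Gorenstein, the kernel of $(\syz^rC)^*\to C^\dag$ has zero $r$th syzygy by \eqref{seq}, and the last assertion follows from the horseshoe lemma.
\end{proof}

\begin{thm}\label{app}
Let $f:P\to M$ be a perfect morphism in codimension $r$, and let $b_i$ be the Betti numbers of $K=\Ker f$.
Up to free summands, $\syz^rf$ is a perfect morphism $g$ of $\syz^rM$ with kernel $\syz^rK$.
There are exact sequences
$$
0\to Z\to\li_g(\syz^rM)\to\li_fM\to0,\qquad
0\to\omega^{\oplus b_0}\to\cdots\to\omega^{\oplus b_{r-1}}\to Z\to0.
$$
The first is a MCM approximation, and the matrices in the second have entries in $\m$.
\end{thm}

\begin{proof}
The horseshoe lemma gives an exact sequence $0\to\syz^rK\to W\xrightarrow{g}\syz^rM\to0$, where $W$ is an $r$th syzygy of $P$ and $g$ is induced by $f$.
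As $\pd P\le r$, the module $W$ is free.
So $g$ is a perfect morphism, and $\li_g(\syz^rM)=(\syz^rK)^\vee$ is MCM.
The two sequences are the two pieces of \eqref{seq} for $C=K$, and the second shows that $Z$ has finite injective dimension.
\end{proof}

From now on $R$ is again Gorenstein.
For a MCM module $X$ put $\D X=\syz^r((\syz X)^*)$.
This operation is well defined on stable isomorphism classes of MCM modules, and it plays the role that $(-)^*$ played in Section 2.

\begin{lem}\label{inv}
For a MCM module $X$ and $n\ge0$ one has
$$
\syz^n((\syz^nX)^*)\scong X^*,\qquad\D X\scong\syz^{r+1}\tr X,\qquad\D\D X\scong X.
$$
\end{lem}

\begin{proof}
Let $F$ be the minimal free resolution of $X$.
Since $\Ext_R^i(X,R)=0$ for $i>0$, the sequences
$$
0\to X^*\to F_0^*\to\cdots\to F_{n-1}^*\to(\syz^nX)^*\to0,\qquad
0\to(\syz X)^*\to F_1^*\to\tr X\to0
$$
are exact.
They give the first and the second formula, respectively.
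The first formula with $n=1$ shows $\syz\D X\scong\syz^r(X^*)$.
Using it again with $n=r$, we get $\D\D X\scong\syz^r((\syz^r(X^*))^*)\scong X^{**}\cong X$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{1} and \ref{2}(1)]
Apply Theorem \ref{app} with $\omega=R$.
Its second sequence is a minimal free resolution of $Z$, so $\pd Z=r-1$ when $r\ge1$ and $K\ne0$, and $Z=0$ otherwise.
Since $W$ is free, we have
\begin{equation}\label{shift}
\syz^rK\scong\syz(\syz^rM).
\end{equation}
Therefore $\x\,\li_fM\scong\li_{\syz^rf}(\syz^rM)=(\syz^rK)^*\scong\link\,\syz^rM$, and Lemmas \ref{dual} and \ref{inv} give
\begin{equation}\label{key}
\syz^r\li_fM\scong\D(\syz^rM)\scong\syz^{r+1}\tr\syz^rM.
\end{equation}
This proves Theorem \ref{1}.
In Theorem \ref{2}(1), the first equivalence holds because $(-)^\dag$ is an involution.
The second holds by \eqref{key}, because $\D$ is an involution.
The middle implication follows, since the leftmost condition trivially implies the rightmost one.
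\end{proof}

\section{An application to higher codimension}

In this section we repeat the construction of Section 2 in codimension $r$.
It now yields an extension of length $r$ instead of a short exact sequence, and we shorten this extension one step at a time.
The tool is the familiar passage to high powers of a regular sequence; compare the use of Koszul complexes by Sanders and Sane \cite{SS}.

\begin{dfn}
Let $n\ge1$.
We call $\xi\in\Ext_R^n(T,C)$ {\em stably invertible} if Yoneda multiplication by $\xi$ is a bijection $\Ext_R^i(C,k)\to\Ext_R^{i+n}(T,k)$ for all $i\gg0$.
\end{dfn}

If two of $\eta$, $\varepsilon$ and $\eta\varepsilon$ are stably invertible, then so is the third.
By the long exact sequence of $\Ext_R(-,k)$, the class of $0\to C\to E\to T\to0$ is stably invertible if and only if $\pd E<\infty$.

\begin{lem}\label{short}
Let $T,C_1,C_2$ be CM modules of codimension $r$, let $n\ge2$, and let $\xi_j\in\Ext_R^n(T,C_j)$ be stably invertible for $j=1,2$.
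Then there are a CM module $T'$ of codimension $r$ and stably invertible classes $\eta_j\in\Ext_R^{n-1}(T',C_j)$ for $j=1,2$.
\end{lem}

\begin{proof}
Choose an $R$-sequence $x_1,\dots,x_r$ annihilating $T\oplus C_1\oplus C_2$, and put $A_t=R/(x_1^t,\dots,x_r^t)$.
Fix a surjection $A_1^{\oplus m}\to T$.
Its composite $\pi_t$ with the projection $A_t^{\oplus m}\to A_1^{\oplus m}$ is a perfect morphism.
Since $C_j$ is annihilated by the $x_i$ and $n>0$, we have
$$
\varinjlim_t\Ext_R^n(A_t,C_j)=\mathsf{H}^n_{(x_1,\dots,x_r)}(C_j)=0.
$$
Hence for some $t$ the pullbacks $\pi_t^*\xi_1$ and $\pi_t^*\xi_2$ both vanish.
Put $T'=\Ker\pi_t$, and let $\varepsilon$ be the class of $0\to T'\to A_t^{\oplus m}\to T\to0$.
The long exact sequence of $\Ext_R(-,C_j)$ shows that $\xi_j=\eta_j\varepsilon$ for some $\eta_j\in\Ext_R^{n-1}(T',C_j)$.
As $\xi_j$ and $\varepsilon$ are stably invertible, so is $\eta_j$.
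\end{proof}

We also note that if $P$ is perfect of codimension $r$, then so is $P^\dag$: indeed $\syz^rP$ is free, so \eqref{seq} is a finite free resolution of $P^\dag$.

\begin{proof}[Proof of Theorem \ref{5}]
We may assume $r\ge1$.
Put $X=\syz^rM\scong\syz^rN$.
Let $K_0=M$, let $K_{i+1}$ be the kernel of a perfect morphism of $K_i$, and set $T=K_r^\dag$.
By \eqref{shift} we have $\syz^rK_r\scong\syz^rX$, so Lemmas \ref{dual} and \ref{inv} give
$$
\syz^rT\scong\syz^r((\syz^rX)^*)\scong X^*.
$$

Let $C$ be either $M$ or $N$.
Then $(\syz^rC)^*\scong\syz^rT$, and by \eqref{seq} the module $(\syz^rC)^*$ maps onto $C^\dag$ with a kernel of finite projective dimension.
After adding free summands, we obtain an exact sequence $0\to U\to F_{r-1}\to\cdots\to F_0\to T\to0$ with each $F_i$ free, and a submodule $Z\subseteq U$ with $\pd Z<\infty$ and $U/Z\cong C^\dag$.
Dividing by $Z$ gives an exact sequence
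$$
0\to C^\dag\to F_{r-1}/Z\to F_{r-2}\to\cdots\to F_0\to T\to0.
$$
All its middle terms have finite projective dimension.
So its class in $\Ext_R^r(T,C^\dag)$ is a product of $r$ stably invertible classes, and is itself stably invertible.

Now apply Lemma \ref{short} $r-1$ times, with $C_1=M^\dag$ and $C_2=N^\dag$.
We get a CM module $L$ of codimension $r$ and exact sequences
$$
0\to M^\dag\to P\to L\to0,\qquad0\to N^\dag\to Q\to L\to0
$$
whose classes are stably invertible.
Thus $P$ and $Q$ have finite projective dimension, and they are perfect of codimension $r$ by Remark \ref{std}(2).
Applying $(-)^\dag$ yields perfect morphisms $P^\dag\to M$ and $Q^\dag\to N$, both with kernel $L^\dag$.
\end{proof}

\begin{cor}
Let $M,N$ be CM modules of any codimension $r$.
Then $M$ is doubly perfectly linked to $N$ exactly when $\syz^rM\scong\syz^rN$, and triply perfectly linked to $N$ exactly when $\syz^{r+1}\tr\syz^rM\scong\syz^rN$.
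If $M$ is perfectly linked to $N$, then one of these two conditions holds.
\end{cor}

\begin{proof}
By \eqref{key}, each link acts on the $r$th syzygy by the involution $\D$.
So a chain of even length gives the first condition, and a chain of odd length gives the second.

Conversely, assume the first condition.
Theorem \ref{5} provides perfect morphisms $P\to M$ and $Q\to N$ with a common kernel $K$.
Then $M\sim K^\dag$, and the exact sequence $0\to N^\dag\to Q^\dag\to K^\dag\to0$ shows $K^\dag\sim N$.
If instead the second condition holds, then by \eqref{key} any perfect link of $M$ satisfies the first, and hence is doubly perfectly linked to $N$.
\end{proof}

\end{document}
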